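\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mean}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Extreme values of $\zeta'(\rho)$ without discrete mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}

\begin{abstract}
We give a short and unconditional proof, in a stronger form, of Ng's theorems on large values of $\zeta'(\rho)$. On the Riemann hypothesis, the same resonator also strengthens his theorem on small values.
\end{abstract}
\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for a non-trivial zero of the Riemann zeta function. Since $\zeta'(\rho)$ vanishes at a multiple zero, an argument which produces large values of $\zeta'(\rho)$ must also produce simple zeros. This makes the problem harder than the corresponding one for $\zeta(1/2+it)$. There Soundararajan's resonance method \cite{S} applies directly, and Bondarenko and Seip \cite{BS1} found values as large as $\exp(c\,\Phi(t))$, where
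\[
  \Phi(t)=\sqrt{\frac{\log t\,\log\log\log t}{\log\log t}} .
\]

Ng \cite{Ng1} adapted the resonance method to $\zeta'(\rho)$. On the Riemann hypothesis he showed that, for each $A>0$, one has $|\zeta'(\rho)|\gg_A(\log\gamma)^A$ infinitely often. Assuming also a large zero-free region for all Dirichlet $L$-functions, he obtained his main result, that
\begin{equation}\label{eq:ng}
  |\zeta'(\rho)|\gg\exp\left(\Big(\frac1{\sqrt2}-\epsilon\Big)\sqrt{\frac{\log\gamma}{\log\log\gamma}}\right)
\end{equation}
for arbitrarily large $\gamma$. Both proofs rest on an asymptotic formula for the sum of $\zeta'(\rho)$ over the zeros, weighted by a resonator. That formula occupies a separate paper \cite{Ng2}, and was later corrected and extended by Benli, Elma and Ng \cite{BEN}. It requires stationary phase, a passage from additive to multiplicative characters, and estimates of Bombieri--Vinogradov type.

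Later work also evaluates weighted sums over the zeros. This is how the lower bounds for moments of $\zeta'(\rho)$ in \cite{MN,BEN} are proved. Dell, Malik, Vatwani and Wattanawanichkul \cite{DMVW} obtain \eqref{eq:ng} with an unspecified constant, in every dyadic interval and for Dirichlet $L$-functions, assuming the Riemann hypothesis and a zero-free half-plane. Such a half-plane has been announced in \cite{OA}. Hardy \cite{H} gives a self-contained treatment of $\zeta(\rho+i\delta)$ on the generalized Riemann hypothesis, with the constant $1/\sqrt5$. He points out that the loss of positivity in sums over zeros is an obstacle to using the method of \cite{BS1}.

The proof given here never sums a resonator over the zeros. It uses no characters, no asymptotic formula for a mean value, and no information on the real parts of the zeros.

\begin{theorem}\label{large}
There is an absolute constant $c>0$ such that, for every sufficiently large $T$, some zero $\rho$ with $T^{4/5}\le\gamma\le 3T$ satisfies
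\[
  |\zeta'(\rho)|\ge\exp(c\,\Phi(T)).
\]
\end{theorem}

As $\log\log\log T\to\infty$, this gives \eqref{eq:ng} unconditionally and with any constant in place of $1/\sqrt2-\epsilon$. In particular it contains Theorems 1 and 2 of \cite{Ng1}. The complete proof is in Sections 3 and 4.

Ng's remaining theorem states that, on the Riemann hypothesis, $|\zeta'(\rho)|$ is infinitely often $\ll\exp(-(\sqrt{2/3}-\epsilon)\sqrt{\log\gamma/\log\log\gamma})$. As a complement, Section 5 recovers this in a stronger form.

\begin{theorem}\label{small}
Suppose that the Riemann hypothesis holds. There is an absolute constant $c>0$ such that, for every sufficiently large $T$, some zero $\rho$ with $T^{4/5}\le\gamma\le 3T$ satisfies
\[
  |\zeta'(\rho)|\le\exp(-c\,\Phi(T)).
\]
\end{theorem}

Several ingredients are borrowed. The detection of simple zeros by the poles of $\zeta\cdot(\log\zeta)''$ follows Conrey and Ghosh \cite{CG} and Booker \cite{Bo}, who treat $L$-functions of degree two. Long resonators combined with positivity are due to Aistleitner \cite{A} and Bondarenko and Seip \cite{BS1}. Our resonator is a simplified version of those in \cite{BS1,BT}, and we bound the resonance quotient by comparing coefficients, in the spirit of \cite{AMM}. The step which replaces the discrete mean value is a comparison between long and short pieces of the Dirichlet series of $\zeta\cdot(\log\zeta)''$.

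\section{Notation}

Throughout, $T$ is large, $L=\log T$ and $s=1/2+it$. The letter $p$ denotes a prime, and $p_i$ is the $i$-th prime. Fix a smooth even function $W\ge0$, supported in $[-1,1]$, with $\int W=1$, and put
\[
  G(z)=\int_{-\infty}^{\infty}W(x)e^{zx}\,dx .
\]
Then $G$ is entire and even, $G(0)=1$, and $G$ decays faster than any power of $|z|$ in the strip $|\Re z|\le2$. Implied constants may depend on $W$.

The proof of Theorem \ref{large} needs only the following textbook facts; see \cite{Da,Ti} and \cite[Chapter 7]{Mo2}.

\smallskip\noindent
$(a)$ We have $\zeta(w)=\chi(w)\zeta(1-w)$ and $|\chi(s)|=1$. If $w=\sigma+i\tau$ with $-1\le\sigma\le2$ and $\tau\ge2$, then $\zeta'(w),\zeta''(w)\ll\tau^2$ and
\[
  |\chi(w)|\asymp\tau^{1/2-\sigma},\qquad
  \frac{\chi'}{\chi}(w)=-\log\frac{\tau}{2\pi}+O\Big(\frac1\tau\Big),\qquad
  \Big(\frac{\chi'}{\chi}\Big)'(w)\ll\frac1\tau .
\]
$(b)$ For $y\ge2$ the interval $[y,y+1]$ contains $O(\log y)$ ordinates $\gamma$. It also contains a height $\tau$ at which $(\zeta'/\zeta)(\sigma+i\tau)\ll\log^2y$ for $-1\le\sigma\le2$.

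\smallskip\noindent
$(c)$ We have $\sum_{p\le x}(\log p)/p=\log x+O(1)$ and $p_i\sim i\log i$.

\smallskip\noindent
$(d)$ We have $\int_{-Y}^{Y}|\sum_{n\le X}a_nn^{-it}|^2\,dt\ll(X+Y)\sum_{n\le X}|a_n|^2$.

\section{Explanation of the method}

Let $\mathcal M$ be a set of $N$ positive integers, where $1\le N\le T^{1/20}$. The integers themselves may be of any size. Define
\[
  R(t)=\sum_{m\in\mathcal M}m^{-it},\qquad
  \mean{F}=\int_{-T}^{T}F(t)\,|R(t)|^2\Big(1-\frac{|t|}{T}\Big)\,dt .
\]
Consider absolutely convergent sums $F(t)=\sum_x a_xx^{-it}$ over positive rationals $x$, with real coefficients. Write $F_1\succeq F_2$ if every coefficient of $F_1-F_2$ is non-negative. Note that $F_1\succeq F_2\succeq0$ implies $|F_1|^2\succeq|F_2|^2$. We have
\begin{equation}\label{eq:fejer}
  \int_{-T}^{T}x^{-it}\Big(1-\frac{|t|}{T}\Big)\,dt
  =T\left(\frac{\sin(\frac12T\log x)}{\frac12T\log x}\right)^2\ge0 ,
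\end{equation}
and this gives the familiar majorant principle (compare \cite[Chapter 7]{Mo2})
\begin{equation}\label{eq:major}
  F_1\succeq F_2\quad\Longrightarrow\quad\mean{F_1}\ge\mean{F_2}.
\end{equation}
Keeping only the diagonal terms of $|R|^2$ shows that $\mean{1}\ge NT$. Hence
\begin{equation}\label{eq:sup}
  |R(t)|^2\le N^2\le T^{-19/20}\mean{1}.
\end{equation}

The zeros enter through the function
\[
  D(w)=\zeta(w)\Big(\frac{\zeta'}{\zeta}\Big)'(w)=\zeta''(w)-\frac{\zeta'(w)^2}{\zeta(w)} .
\]
It is regular at a multiple zero of $\zeta$ and has a simple pole at a simple zero. In both cases its residue at $\rho$ is $-\zeta'(\rho)$. For $\Re w>1$ we have $D(w)=\sum\alpha(n)n^{-w}$ with $\alpha(n)=\sum_{d\mid n}\Lambda(d)\log d$, so that
\begin{equation}\label{eq:alpha}
  \sum_{p\mid n}\log^2p\le\alpha(n)\le\log^2n .
\end{equation}
For real $u$, the pieces of $D$ and of $\zeta$ with $n$ near $e^u$ are
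\[
  D_u(t)=\sum_{n\ge1}\frac{\alpha(n)}{n^{s}}W(\log n-u),\qquad
  Z_u(t)=\sum_{n\ge1}\frac{1}{n^{s}}W(\log n-u).
\]
Both have non-negative coefficients, and both vanish when $u\le-1$. Finally, put
\[
  V=1+\max_{T^{4/5}\le\gamma\le3T}|\zeta'(\rho)| .
\]

\begin{proposition}\label{reflect}
Let $T^{9/10}\le t\le T$, $0\le u\le 9L/10$ and $\ell=\log(t/2\pi)$. Then
\[
  D_u(t)=\chi(s)\overline{D_{\ell-u}(t)}+O(LV).
\]
\end{proposition}

\begin{proof}
By Mellin inversion, for all real $u$ and $t$,
\begin{equation}\label{eq:mellin}
  D_u(t)=\frac1{2\pi i}\int_{\Re z=1}D(s+z)e^{uz}G(z)\,dz .
\end{equation}
Use $(b)$ to choose heights in $[t/2,t/2+1]$ and $[3t/2-1,3t/2]$ at which $D(w)\ll t^3$ for $-1\le\Re w\le2$. Truncate the integral where $\Im(s+z)$ reaches these heights, and move it to $\Re z=-1$. Since $e^u\le t$ and $G$ decays rapidly, the tails and the horizontal sides contribute $O(1)$.

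The residues are $-\zeta'(\rho)e^{u(\rho-s)}G(\rho-s)$, with $t/2\le\gamma\le3t/2$. If $\beta\le1/2$ then $|\zeta'(\rho)|e^{u(\beta-1/2)}\le V$. If $\beta>1/2$ we use $\zeta'(\rho)=-\chi(\rho)\zeta'(1-\rho)$. The zero $1-\bar\rho$ also has ordinate $\gamma$, so
\[
  |\zeta'(\rho)|e^{u(\beta-1/2)}\ll|\zeta'(1-\bar\rho)|\,(e^u/t)^{\beta-1/2}\le V .
\]
By $(b)$ we have $\sum|G(\rho-s)|\ll L$. Thus the residues contribute $O(LV)$.

It remains to treat the left side, where $\Re z=-1$ and $|\Im z|\le t/2$. Taking two logarithmic derivatives of the functional equation gives
\[
  D(w)=\chi(w)D(1-w)+\chi(w)\zeta(1-w)\Big(\frac{\chi'}{\chi}\Big)'(w).
\]
At $w=s+z$ the last term is $O(1)$, by $(a)$. We claim that
\[
  \chi(s+z)=\chi(s)e^{-\ell z}+O(|z|^2).
\]
If $|z|^2>t$ this is trivial, since $\chi(s+z)$ and $e^{-\ell z}$ are both $O(t)$. Otherwise it follows on integrating $\chi'/\chi=-\ell+O(|z|/t)$ along the segment from $s$ to $s+z$. Now $D(1-s-z)\ll1$ and $|e^{uz}|\le1$. After restoring the tails, the left side therefore contributes
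\[
  \frac{\chi(s)}{2\pi i}\int_{\Re z=-1}D(1-s-z)e^{(u-\ell)z}G(z)\,dz+O(1).
\]
Replace $z$ by $-z$. By \eqref{eq:mellin}, the main term is $\chi(s)D_{\ell-u}(-t)=\chi(s)\overline{D_{\ell-u}(t)}$.
\end{proof}

The plan is now easy to describe. If $V$ were small, Proposition \ref{reflect} would make a piece of $D$ of length at least $T^{4/5}$ no larger than a piece of length at most $T^{1/5}$. But the coefficients $\alpha(n)$ grow, and \eqref{eq:major} will show that the long pieces are larger in mean square by a fixed factor, whatever the set $\mathcal M$. The error term $O(LV)$ must make up the difference. We then choose $\mathcal M$ so that this difference is large.

\section{Large values of $\zeta'(\rho)$: Proof of Theorem \ref{large}}

We first construct the resonator.

\begin{lemma}\label{reso}
For large $T$ there are an integer $r\asymp\Phi(T)$ and non-empty sets $\mathcal M,\mathcal A$ of positive integers with the following properties.

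\noindent$(i)$ $N=|\mathcal M|\le T^{1/20}$.

\noindent$(ii)$ Each $a\in\mathcal A$ is a product of $r$ distinct primes of size $L^{1+o(1)}$. In particular $a\le T^{1/6}$.

\noindent$(iii)$ The sum $A(t)=\sum_{a\in\mathcal A}a^{-s}$ satisfies $\mean{|A|^2}\ge e^{3r}\mean{1}$.
\end{lemma}

\begin{proof}
Put
\[
  J=\lfloor\sqrt{\log L}\rfloor,\qquad Q=\lceil150\log L\rceil,\qquad
  H=\left\lfloor\sqrt{\frac{L}{100Q\log J}}\right\rfloor,\qquad B=QH^2 ,
\]
and for $1\le j\le J$ put
\[
  r_j=\lfloor H/j\rfloor,\qquad k_j=Qr_j^2,\qquad n_j=2^jB .
\]
Since $J\le H$ we have $B/(4j^2)\le k_j\le B/j^2\le n_j/2$. Let $\mathcal P_j$ consist of the $n_j$ primes $p_i$ with $n_j<i\le2n_j$. These sets are disjoint. As $n_j=L^{1+o(1)}$, it follows from $(c)$ that every prime in $\mathcal P_j$ has size $L^{1+o(1)}$ and is at most $3n_j\log L$.

Let $\mathcal M$ be the set of all products formed by taking exactly $k_j$ distinct primes from each $\mathcal P_j$. Define $\mathcal A$ in the same way with $r_j$ in place of $k_j$. Then $(ii)$ holds with
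\[
  r=\sum_{j\le J}r_j\asymp H\log J\asymp\Phi(T).
\]
For $(i)$, the inequality $\binom nk\le(en/k)^k$ gives
\[
  \log N\le\sum_{j\le J}\frac{B}{j^2}\log(4ej^22^j)\le4B\sum_{j\le J}\frac1j\le5B\log J\le\frac{L}{20}.
\]

For $(iii)$, fix $m\in\mathcal M$. If $a,b\in\mathcal A$ satisfy $a\mid m$ and $(b,m)=1$, then $mb/a\in\mathcal M$. Each such pair contributes $(ab)^{-1/2}$ to the coefficient of $m^{-it}$ in $|A|^2R$. Since $\binom nk\ge(n/k)^k$, this coefficient is at least
\[
  \prod_{j\le J}\binom{k_j}{r_j}\binom{n_j-k_j}{r_j}(3n_j\log L)^{-r_j}
  \ge\prod_{j\le J}\Big(\frac{k_j}{6r_j^2\log L}\Big)^{r_j}\ge25^r\ge e^{3r}.
\]
Thus $|A|^2R\succeq e^{3r}R$. Multiplying by $\overline R$ gives $|A|^2|R|^2\succeq e^{3r}|R|^2$, and $(iii)$ follows from \eqref{eq:fejer}.
\end{proof}

\noindent{\it Proof of Theorem \ref{large}.}
Take $\mathcal M$ from Lemma \ref{reso}. We shall bound the first of the two quantities
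\[
  S_1=\int_{4L/5}^{9L/10}\mean{|D_u|^2}\,du,\qquad
  S_2=\int_{-1}^{L/5}\mean{|Z_v|^2}\,dv
\]
from below and from above in terms of the second.

\subsection{Lower bound for $S_1$}
The first inequality in \eqref{eq:alpha} gives
\[
  D_u\succeq\sum_p\frac{\log^2p}{p^{s}}\,Z_{u-\log p}.
\]
Take the squared modulus and discard the cross terms, whose coefficients are non-negative. By \eqref{eq:major},
\[
  \mean{|D_u|^2}\ge\sum_p\frac{\log^4p}{p}\,\mean{|Z_{u-\log p}|^2}.
\]
Integrate over $u$, substitute $v=u-\log p$, and keep only $-1\le v\le L/5$. This yields
\[
  S_1\ge\int_{-1}^{L/5}\mean{|Z_v|^2}\sum_{4L/5-v\le\log p\le9L/10-v}\frac{\log^4p}{p}\,dv .
\]
In the inner sum $\log p\ge3L/5$, so by $(c)$ that sum is at least $(3L/5)^3(L/10+O(1))$. Since $(3/5)^3/10>1/50$, we obtain
\begin{equation}\label{eq:lower}
  S_1\ge\frac1{50}L^4S_2 .
\end{equation}

\subsection{Upper bound for $S_1$}
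For $u\le9L/10$ the polynomial $D_u$ has length at most $eT^{9/10}$, and the squares of its coefficients sum to $O(L^4)$. By $(d)$ and \eqref{eq:sup}, the range $|t|\le T^{9/10}$ contributes $\ll L^5T^{-1/20}\mean{1}\ll\mean{1}$ to $S_1$.

Next let $T^{9/10}\le|t|\le T$. As $|D_u(t)|$ is even in $t$, we may apply Proposition \ref{reflect} at $|t|$. For $u\ge4L/5$ we have $\ell-u\le L/5-1$, and hence
\[
  \int_{4L/5}^{9L/10}|D_u(t)|^2\,du\le2\int_{-1}^{L/5-1}|D_v(t)|^2\,dv+O(L^3V^2).
\]
Integrate this against $|R(t)|^2(1-|t|/T)$, and extend the range on the right to all $|t|\le T$. When $v\le L/5-1$, only $n\le T^{1/5}$ occur in $D_v$. The second inequality in \eqref{eq:alpha} then gives $0\preceq D_v\preceq(L/5)^2Z_v$, so that $\mean{|D_v|^2}\le(L/5)^4\mean{|Z_v|^2}$. Altogether,
\begin{equation}\label{eq:upper}
  S_1\le\frac2{625}L^4S_2+O\big(L^3V^2\mean{1}\big).
\end{equation}

\subsection{Comparison of the bounds}
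Since $2/625<1/50$, it follows from \eqref{eq:lower} and \eqref{eq:upper} that $LS_2\ll V^2\mean{1}$. For $1\le n\le T^{1/6}$ we have $\int_{-1}^{L/5}W(\log n-v)\,dv=1$, and so $\int_{-1}^{L/5}Z_v\,dv\succeq A$. By Lemma \ref{reso}, \eqref{eq:major} and the Cauchy--Schwarz inequality,
\[
  e^{3r}\mean{1}\le\mean{|A|^2}\le\Big\langle\Big|\int_{-1}^{L/5}Z_v\,dv\Big|^2\Big\rangle\le LS_2\ll V^2\mean{1}.
\]
Hence $V\gg e^{3r/2}$. As $r\asymp\Phi(T)$, Theorem \ref{large} follows. \qed

\section{Small values of $\zeta'(\rho)$: Proof of Theorem \ref{small}}

We now assume the Riemann hypothesis, and keep the notation of Lemma \ref{reso}. Put $\sigma=1/2+1/L$. There is nothing to prove if a zero with $T^{4/5}\le\gamma\le3T$ is multiple. So suppose that these zeros are simple, and let $U$ be the largest value of $1/|\zeta'(\rho)|$ among them. We shall establish the following two statements.

\begin{lemma}\label{smalllem}
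Let $I=[T^{9/10}/2,\,3T/2]$.

\noindent$(i)$ For every $\tau\in I$ we have $1/|\zeta(\sigma+i\tau)|\ll1+L^2U$.

\noindent$(ii)$ For some $\tau\in I$ we have $|\zeta(\sigma+i\tau)|\le e^{-r/5}$.
\end{lemma}

Together they give $U\gg e^{r/5}L^{-2}$, which proves Theorem \ref{small}.

\begin{proof}[Proof of Lemma \ref{smalllem}]
$(i)$ Put $w_0=\sigma+i\tau$. Integrate $G(w-w_0)/((w-w_0)\zeta(w))$ around a rectangle with vertical sides $\Re w=-1/2$ and $\Re w=3/2$, on which $1/\zeta(w)\ll1$. By \cite[Theorem 9.7]{Ti} we may place the horizontal sides within distance $1$ of the heights $\tau/2$ and $3\tau/2$, in such a way that $1/\zeta(w)\ll T^{O(1)}$ on them. The integral is then $O(1)$. The residue at $w_0$ is $1/\zeta(w_0)$. Since $|\rho-w_0|\ge1/L$, the residues at the zeros total $\ll LU\sum|G(\rho-w_0)|\ll L^2U$.

$(ii)$ Put $\omega=\log L$ and $\Delta(\xi)=\max(0,1-2|\xi|/\omega)$, and define
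\[
  F(t)=\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\,\Delta(\log n-\omega)\,n^{-\sigma-it}.
\]
Only $n\le L^{3/2}$ occur, so $|F|\le2L^{3/4}$. We have $F\succeq0$, and for the primes of Lemma \ref{reso} the coefficient of $p^{-it}$ is at least $\frac12p^{-1/2}$. Therefore $e^F\succeq2^{-r}A$, and
\[
  \mean{|e^F|^2}\ge4^{-r}e^{3r}\mean{1}\ge5^r\mean{1}.
\]
By \eqref{eq:sup}, the range $|t|\le T^{9/10}$ contributes $o(\mean{1})$ to the left side. As $\Re F$ is even, there is a $t\in[T^{9/10},T]$ with $\Re F(t)\ge r/2$.

We reverse the sign by a kernel of the type used by Montgomery \cite{Mo1}, namely
\[
  K(x)=\frac{4\sin^2(\omega x/4)}{\pi\omega x^2}\,(1-\cos\omega x)\ge0 .
\]
Its transform $\widehat K(\xi)=\int K(x)e^{-ix\xi}\,dx$ equals $\Delta(\xi)-\frac12\Delta(\xi-\omega)$ for $\xi\ge0$. In particular $\int K=1$. Selberg's convolution formula (see \cite[Lemma 5]{Ts} or \cite[Section 2]{BS2}) applies to any kernel which is analytic and $O(|x|^{-2})$ at infinity in the strip $\sigma-2\le y\le0$. On the Riemann hypothesis it reads
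\[
  \int_{-\infty}^{\infty}\log\zeta(\sigma+i(t+x))K(x)\,dx
  =\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\frac{\widehat K(\log n)}{n^{\sigma+it}}
  +O\Big(\max_{\sigma-2\le y\le0}|K(t+iy)|\Big),
\]
where $K$ is taken even and the implied constant is absolute. For our kernel the error is $O(L^3/t^2)$. The terms arising from $\Delta(\log n)$ have $n\le L^{1/2}$ and contribute $O(L^{1/4})$. The remaining terms sum to $-F(t)/2$.

By \cite[Theorem 9.6(B)]{Ti}, the integral of $\big|\log|\zeta(\sigma+i\tau)|\big|$ over $y\le\tau\le y+1$ is $O(\log(|y|+2))$. So the range $|x|>t/2$ contributes $O(1)$ to the real part, and
\[
  \int_{-t/2}^{t/2}\log|\zeta(\sigma+i(t+x))|\,K(x)\,dx\le-\frac r4+O(L^{1/4})\le-\frac r5 .
\]
Since $K\ge0$ and $\int K=1$, some $\tau\in[t/2,3t/2]$ has $\log|\zeta(\sigma+i\tau)|\le-r/5$.
\end{proof}

\end{document}
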